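\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\SM}{\overline{\mathfrak M}}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathcal G}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The splitting of compactified supermoduli spaces]{Symmetric double vector bundles and the splitting of compactified supermoduli spaces}
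\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines which moduli spaces of \emph{stable} super Riemann surfaces are projected, for every genus and all numbers of Neveu--Schwarz and Ramond punctures. Exactly seventeen connected components are projected. They are all split, and have odd dimension at most two. In particular, with $n$ Neveu--Schwarz punctures and no Ramond punctures, the compactified supermoduli space is projected in genus zero if and only if $n\leq 4$, and in genus one if and only if $n\leq 2$, although its open part is split for all $n$.

The proofs replace the supermoduli space by an ordinary holomorphic double vector bundle with a signed $S_2$-symmetry, and study the symmetric splittings of this bundle through its cocycle.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A complex supermanifold is \emph{projected} if it retracts holomorphically onto its reduced space, and \emph{split} if its structure sheaf is the exterior algebra of a vector bundle. A projection of the moduli space of super Riemann surfaces allows the odd moduli in a superstring amplitude to be integrated out first, globally and holomorphically. Donagi and Witten proved that there is no projection in genus $g\geq 5$ \cite{DW1}, and the genera $3$ and $4$ have recently been settled \cite{DN,CDN}.

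In genus $0$ and $1$, that is, at tree level and at one loop, the moduli spaces of smooth pointed curves are affine. The corresponding supermoduli spaces are hence split for any number of punctures. Amplitudes depend however on the behaviour at infinity, so the question should be asked of the proper stacks $\SM_{g,n,r}$ of \emph{stable} supercurves of genus $g$, with $n$ Neveu--Schwarz (NS) and $r$ Ramond punctures \cite{FKP,MZ}. In the introduction of \cite{DW1}, Donagi and Witten state the expectation that the compactification is non-split when $n$ is large. Corr\^ea and Noja \cite{CN} have answered the question for unpunctured curves of genus $g\geq 2$.

The goal of this paper is to answer it for all $(g,n,r)$. The answer is governed by the odd dimension
\[ d=2g-2+n+r/2 \]
of $\SM_{g,n,r}$, and is summarised in the following table. The sign is the parity of the spin structure.
\begin{center}
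\begin{tabular}{|c|c|c|}
\hline
$d$ & split & not projected\\
\hline
$0$ & $(0,1,2)$, $(0,0,4)$ & none\\
\hline
$1$ & $(0,3,0)$, $(0,2,2)$, $(0,1,4)$, $(0,0,6)$, & none\\
 & $(1,1,0)^\pm$, $(1,0,2)$ & \\
\hline
$2$ & $(0,4,0)$, $(0,3,2)$, $(0,2,4)$, $(0,1,6)$, $(0,0,8)$, & $(1,1,2)$, $(1,0,4)$,\\
 & $(1,2,0)^\pm$, $(2,0,0)^-$ & $(2,0,0)^+$\\
\hline
$\geq 3$ & none & all\\
\hline
\end{tabular}
\end{center}
The two entries $(2,0,0)^\pm$ are quoted from \cite{CN}. All other entries are proved here, independently of \cite{CN}.

\medskip

The method comes from the geometrisation of $\mathbb N$-manifolds by Heuer and Jotz \cite{HJ}. They identify a graded manifold of degree $k$ with a classical object, a $k$-fold vector bundle with a signed $S_k$-action, by showing that the two have the same cocycles. In the smooth category, such a bundle always has a symmetric linear splitting. The same cocycles make sense in the holomorphic category, where a symmetric splitting need not exist. A complex supermanifold defines a holomorphic symmetric double vector bundle, and a projection defines a symmetric splitting of it. For supermoduli spaces this case $k=2$ turns out to decide the whole question, and every step below is a computation with ordinary curves.

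The mechanism is the following. A symmetric splitting has a \emph{residue} along each NS boundary divisor. The three residues on $\SM_{0,4,0}$ cannot all vanish. On the other hand, as soon as $d\geq 3$, the residue along a divisor where two NS punctures meet is a section of a bundle that has no nonzero sections. Letting three punctures meet gives a contradiction. In odd dimension two the residues need not vanish, and the cocycle has to be computed.

\subsection*{Outline, main results and applications}
Section \ref{sec_dvb} attaches a symmetric double vector bundle to a supermanifold, and defines the residues and the restrictions of its symmetric splittings.

Section \ref{sec_stable} recalls the necessary facts on stable supercurves, and shows that a symmetric splitting passes to the NS boundary strata.

Section \ref{sec_cocycle} describes the cocycle of $\SM_{g,n,r}$ for $d=2$ by kernels on the square of the curve. This gives a criterion for a splitting to extend over the boundary. The proof of the cocycle formula is in Appendix \ref{app}.

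Section \ref{sec_two} treats the spaces of genus $0$ and $1$ with $d=2$. The splittings found there are explicit.

Finally, Section \ref{sec_main} treats $d\geq 3$ and states the classification as Theorem \ref{main}. In particular, there is no holomorphic projection for five or more NS punctures at tree level, nor for three or more at one loop.

\subsection*{Relation to other work}
A projection of $\SM_{g,n,r}$ restricts to its open part. The results of \cite{DW1,DO,DN,CDN} on smooth curves therefore imply many of the entries with $g\geq 2$. For instance, \cite{DW1} covers $r=0$ and $1\leq n\leq g-1$, except for odd spin structures in even genus, and \cite{DO} covers $n=0<r$ and $g\geq 5r/2+1$. No result on smooth curves can give a non-projected entry with $g\leq 1$. The closest earlier work is \cite{CN}, and the author knows of no earlier classification in genus $0$ or $1$.

Several of the tools are not new. The degree $2$ case of \cite{HJ} goes back to \cite{Pradines,Jotz}. Donagi and Witten \cite{DW2} describe the first obstruction class of a supermanifold by maps from $\C^{0|2}$, and Rotkiewicz and Vishnyakova \cite{RV} interpret their construction with double vector bundles. The description by kernels in Section \ref{sec_cocycle} is also due to \cite{DW2} for smooth unpunctured curves. The first part of Lemma \ref{restriction} is a form of \cite[Corollary 2.11]{DW1}. The charts in Section \ref{sec_pairs} are the point-like gravitino gauges of the physics literature \cite{VV,Witten}. A residue measures the shift of a gluing parameter by a product of two odd moduli, whose role in amplitudes is discussed in \cite{Witten}.

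\subsection*{Notation and convention}
All manifolds, bundles and maps are complex analytic. Objects on a Deligne--Mumford (super)stack are compatible families of objects on its \'etale charts. In particular, sections are invariant under the automorphism groups of the points. Punctures are labelled, $r$ is even and $2g-2+n+r>0$. The dualising sheaf of a curve is written $\omega$.

\section{The symmetric double vector bundle of a supermanifold}\label{sec_dvb}

This section translates projections into symmetric splittings, and studies the latter along hypersurfaces. Everything in it is compatible with \'etale maps, and so applies to smooth Deligne--Mumford superstacks.

\subsection{The cocycle}
Let $\X$ be a supermanifold with reduced space $X$ and odd tangent bundle $E\to X$, and set $F:=E^*$. A change of charts on $\X$ has the form
\[
\tilde x=\varphi(x)+\tfrac12\sum_{i,j}c_{ij}(x)\theta^i\theta^j+O(\theta^4),\qquad \tilde\theta=\gamma(x)\theta+O(\theta^3),
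\]
with $c_{ij}=-c_{ji}$. Let $\eta_1,\eta_2$ be the coordinates on $\C^{0|2}$. In a chart, a morphism $\C^{0|2}\to\X$ reads $(x+\eta_1\eta_2k\mid\eta_1v_1+\eta_2v_2)$. Substitution shows that its components change by
\begin{equation}\label{cocycle}
(x,v_1,v_2,k)\mapsto\bigl(\varphi(x),\ \gamma(x)v_1,\ \gamma(x)v_2,\ D\varphi(x)k+c(x)(v_1,v_2)\bigr).
\end{equation}
Since $c$ is skew-symmetric, this is a symmetric $2$-fold vector bundle cocycle in the sense of \cite{HJ}, with holomorphic coefficients. The set $\D(\X)$ of morphisms $\C^{0|2}\to\X$ is hence a holomorphic symmetric double vector bundle. Its two sides are $E$ and its core is $TX$, which acts by addition on $k$. The symmetry is $(v_1,v_2,k)\mapsto(v_2,v_1,-k)$. It is part of the action of $GL_2$ on $\C^{0|2}$, which is linear on $(v_1,v_2)$ and multiplies $k$ by the determinant. The construction $\D$ is functorial and preserves products.

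\begin{definition}
A \textbf{symmetric splitting} of $\X$ is a holomorphic section $s$ of $\D(\X)\to E\times_XE$ whose component $k$ is, in each chart, bilinear and skew-symmetric in $(v_1,v_2)$.
\end{definition}

These are the symmetric linear splittings of \cite{HJ}, and they are $GL_2$-equivariant. Each chart has the symmetric splitting $k=0$, and two symmetric splittings differ by a section of $\wedge^2F\otimes TX$. They hence form a torsor, whose class $[c]\in H^1(X,\wedge^2F\otimes TX)$ is the \textbf{first obstruction class} of $\X$. By Hartogs' theorem, a symmetric splitting extends over analytic subsets of codimension at least two.

\begin{lemma}\label{proj_split}
If $\X$ is projected, then it has a symmetric splitting. If $\X$ has odd dimension at most two and has a symmetric splitting, then it is split.
\end{lemma}

\begin{proof}
Given a projection, use the charts whose even coordinates are pulled back from $X$. Then $c=0$, and $k=0$ is a global symmetric splitting.

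Conversely, let $s$ be given in each chart by $k=\sum s_{ij}(x)v_1^iv_2^j$. Replace $x$ by $x-\frac12\sum s_{ij}\theta^i\theta^j$. In the new charts $s$ is given by $k=0$, so $c=0$ by \eqref{cocycle}. In odd dimension at most two there are no terms of higher order, and the changes of charts are $(x\mid\theta)\mapsto(\varphi(x)\mid\gamma(x)\theta)$.
\end{proof}

\subsection{Residues and restrictions}
Let $j\colon\Z\to\X$ be an immersion of codimension $1|0$. Write $Z$ for the reduced space of $\Z$ and $N:=j^*TX/TZ$. The odd tangent bundle of $\Z$ is $j^*E$. Use charts in which $\Z$ is defined by the vanishing of an even coordinate $\eps$. Two such coordinates differ by an invertible factor, so the $\eps$-component of $c$ vanishes on $Z$. By \eqref{cocycle}, the $\eps$-component of $k$ defines then a map
\[ \nu\colon j^*\D(\X)\to N. \]
It extends the projection $j^*TX\to N$ of the core, and its zero set is $\D(\Z)$.

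\begin{definition}
The \textbf{residue} along $\Z$ of a symmetric splitting $s$ of $\X$ is
\[ \res_\Z(s):=\nu\circ s\in H^0(Z,\wedge^2j^*F\otimes N). \]
The splitting is \textbf{tangent} to $\Z$ if this residue vanishes.
\end{definition}

\begin{lemma}\label{restriction}
Let $s$ be a symmetric splitting of $\X$, and let $\lambda\colon N\to j^*TX$ be a right inverse of the projection.
\begin{enumerate}
\item $s_\Z:=s-\lambda\circ\res_\Z(s)$ is a symmetric splitting of $\Z$.
\item Let $\Z'\subseteq\X$ be of codimension $1|0$ and transverse to $\Z$. If $s$ is tangent to $\Z'$ and $\lambda(N)\subseteq TZ'$ along $Z\cap Z'$, then $s_\Z$ is tangent to $\Z\cap\Z'$.
\item If $\Z=\Y\times\Y'$, then $s_\Z$ and a point of $\Y'$ induce a symmetric splitting of $\Y$. It is tangent to a hypersurface $\W$ of $\Y$ if $s_\Z$ is tangent to $\W\times\Y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) holds because $\nu\circ s_\Z=0$. For (2), let $\nu'$ be the map defined by $\Z'$. Along $Z\cap Z'$ both $\nu'\circ s$ and $\nu'\circ\lambda$ vanish, so $s_\Z$ has values in $\D(\Z)\cap\D(\Z')=\D(\Z\cap\Z')$. For (3), apply $s_\Z$ to pairs of odd vectors tangent to $\Y$, and compose with the projection $\D(\Y\times\Y')\to\D(\Y)$.
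\end{proof}

\section{Stable supercurves}\label{sec_stable}

This section collects the results on $\SM_{g,n,r}$ that are used below, and applies Lemma \ref{restriction} to its boundary.

\subsection{The moduli stack}
The reduced stack $X$ of $\SM_{g,n,r}$ parametrises tuples $(C,P,R,L)$. Here $(C,P\cup R)$ is a stable pointed curve, $P$ is the set of NS punctures, $R$ is the set of Ramond punctures, and $L$ is a torsion-free sheaf of rank one with an isomorphism $L\simeq\mathcal Hom(L,\omega(R))$. A node is \textbf{Ramond} if $L$ is locally free at it, and \textbf{NS} otherwise. Set
\[ A:=L\otimes\omega^{-1}(-P-R),\qquad M:=L\otimes\omega(P). \]
Away from the nodes, $A=L^{-1}(-P)$ and $A\otimes M=\omega$. At an NS puncture $p$, the residue identifies the fibre $M_p$ with $L_p$.

The following facts are proved in \cite{FKP}, and in \cite{Cornalba,Jarvis} as far as they concern $X$ only.

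\begin{enumerate}
\item[(S1)] $\SM_{g,n,r}$ is a smooth proper Deligne--Mumford superstack of dimension $3g-3+n+r\,|\,d$ \cite[Theorem A]{FKP}. Each component of $X$ surjects onto $\overline{\mathcal M}_{g,n+r}$. In suitable charts this map is $t=\eps^2$ on the smoothing parameter $t$ of each NS node, and the identity on the other coordinates. A separating node is NS if and only if each side carries an even number of Ramond punctures. For $r=0$ and $g\geq1$ there are two components $\SM^\pm_{g,n,0}$, distinguished by the parity of $h^0(L)$.

\item[(S2)] The odd infinitesimal automorphisms of a stable supercurve form the sheaf $A$, and the fibre of $E$ is $H^1(C,A)$. Dually, $F$ is the direct image of $M$, with fibre $H^0(C,M)$. This space is unchanged if an NS node is normalised and its two branches are counted as NS punctures. If $C$ is smooth, the even infinitesimal automorphisms form $T_C(-P-R)$, and the bracket of two odd ones is a fixed nonzero multiple of the product $A\otimes A\to T_C(-P-R)$.

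\item[(S3)] Joining two NS punctures $p_+,p_-$ into an NS node defines \textbf{gluing maps}
\[ \SM_{g_1,n_1+1,r_1}\times\SM_{g_2,n_2+1,r_2}\to\SM_{g_1+g_2,n_1+n_2,r_1+r_2},\qquad \SM_{g-1,n+2,r}\to\SM_{g,n,r}. \]
They are immersions of codimension $1|0$ \cite[Lemma 8.10]{FKP}, and their reductions are the branches $\{\eps=0\}$ of the boundary. The normal bundle is $N=L_{p_+}^{-1}\otimes L_{p_-}^{-1}$. This is read off from the equations $z_+z_-=-\eps^2$, $z_\pm\theta_\mp=\pm\eps\theta_\pm$, $\theta_+\theta_-=0$ of the smoothing of the node; compare \cite[Theorem C]{FKP}.
\end{enumerate}

By (S1), the $1$-forms on $X$ with logarithmic poles along the boundary are the families of quadratic differentials $q\in H^0(C,\omega^2(P+R))$, as on $\overline{\mathcal M}_{g,n+r}$. Such a form has no pole along the branch defined by a node if and only if, on this branch, the coefficient of $(\dd z/z)^2$ in $q$ vanishes at the node. Up to a fixed nonzero constant, the residue of $q$ at a puncture is its pairing with the deformation that moves this puncture.

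The following convention is used repeatedly. Let $x$ be a local coordinate on a curve, and let some punctures lie at points $x=tw$, with distinct values of $w$. As $t\to0$ they bubble off on a rational \textbf{tail} with coordinate $w$, and $t$ is a smoothing parameter of the new node. At a point of the tail that is neither the node nor a Ramond puncture,
\begin{equation}\label{frame}
\dd w^{1/2}=t^{-1/2}\,\dd x^{1/2}
\end{equation}
is a holomorphic frame of $L$. Such frames serve only to test boundedness, so the signs of the square roots play no role.

\subsection{Restriction to the boundary}

\begin{proposition}\label{strata}
Let $s$ be a symmetric splitting of a component of $\SM_{g,n,r}$. Consider a connected component $\Z$ of the source of a gluing map into it, and let $\Y$ be $\Z$ or one of its two factors. Then $s$ induces a symmetric splitting $s_\Y$ of $\Y$.

Let $\W\to\Y$ be a gluing map, which creates a second node. If $s$ is tangent to the gluing map that creates only this second node, then $s_\Y$ is tangent to $\W$.
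\end{proposition}

\begin{proof}
In a chart as in (S1), the line spanned by $\partial/\partial\eps$ along $Z=\{\eps=0\}$ is complementary to $TZ$, and tangent to the other branches of the boundary. At a curve with only one node, it is the kernel of the differential of $X\to\overline{\mathcal M}_{g,n+r}$. By density it does not depend on the chart, and so it defines $\lambda$ as in Lemma \ref{restriction}. That lemma gives $s_\Y$.

Let $\Z'$ be the branch defined by the second node. The two nodes can be glued in either order. Hence $\W$, or its product with the other factor of $\Z$, maps into $\Z\cap\Z'$. Both are smooth of codimension $2|0$, so they agree locally. Parts (2) and (3) of Lemma \ref{restriction} give the second claim.
\end{proof}

\section{The cocycle in odd dimension two}\label{sec_cocycle}

In this section $d=2$. It constructs charts of $\SM_{g,n,r}$ that remain regular at the boundary, and expresses the cocycle \eqref{cocycle} between them in classical terms.

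\subsection{Good pairs}\label{sec_pairs}
Let $U$ be a chart of $X$. Let $x_1,x_2$ be disjoint sections of the universal curve over $U$ that avoid the nodes and $R$. Assume that each of them is either an NS puncture or disjoint from $P$.

\begin{definition}
The pair $(x_1,x_2)$ is \textbf{good} if the evaluation $F\to M_{x_1}\oplus M_{x_2}$ is an isomorphism.
\end{definition}

Good pairs exist near each point of $X$, since $M$ is torsion-free. Given one, choose for $i=1,2$ a section $a_i$ of $A$ near $x_i$ with a simple pole along $x_i$. Cut a disc around $x_i$ out of the supercurve, and glue it back by $\exp(\eta_ia_i)$. This gives a family of stable supercurves over $U\times\C^{0|2}$, and so a morphism\footnote{The $a_i$ can be taken rational and the discs replaced by Zariski open sets. The family is then algebraic in the positions of the two points, so the morphism exists also for holomorphic sections $x_i$.}
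\[ U\times\C^{0|2}\to\SM_{g,n,r}. \]
It sends $\partial/\partial\eta_i$ to the class $\delta_i\in H^1(C,A)$ of $a_i$, whose pairing with $e\in H^0(C,M)$ is $\Res_{x_i}(a_ie)$. As the pair is good, $(\delta_1,\delta_2)$ is a frame of $E$, and the morphism is \'etale.

Let $s_{x_1,x_2}$ be the symmetric splitting $k=0$ of this chart. The regluing commutes with the gluing of nodes. Hence $s_{x_1,x_2}$ is tangent to all gluing maps.

\subsection{Kernels}
Let $C$ be smooth. Consider the sections $G$ of $M\boxtimes M$ on $C\times C$ with $G(y,x)=-G(x,y)$ and with at most a simple pole on the diagonal. In a local coordinate,
\[ G(x,y)=\frac{q_G(x)}{x-y}+\text{regular},\qquad q_G\in H^0(C,\omega^2(2P+R)). \]
A \textbf{kernel} is such a section with $q_G\in H^0(C,\omega^2(P+R))$. Since $A$ has negative degree, $H^1(C,M)=0$ and so $H^1(C\times C,M\boxtimes M)=0$. Every quadratic differential is therefore the residue of a section of $M\boxtimes M$ with a simple pole on the diagonal, which can be skew-symmetrised. The kernels form hence a vector bundle $\G$ over the locus $X^\circ\subseteq X$ of smooth curves, with an exact sequence
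\[ 0\to\wedge^2F\to\G\to T^*X^\circ\to0. \]
A \textbf{lift} is a holomorphic right inverse $q\mapsto G_q$ of $\G\to T^*X^\circ$.

\begin{proposition}\label{formula}
The symmetric splittings over $X^\circ$ correspond bijectively to the lifts. There is a constant $c_0\neq0$ such that, if $s$ corresponds to $q\mapsto G_q$, then
\begin{equation}\label{eq_formula}
\bigl\langle q,(s-s_{x_1,x_2})(\delta_1,\delta_2)\bigr\rangle=c_0\cdot G_q(x_1,x_2)
\end{equation}
for every good pair. Here $M_{x_i}$ is trivialised by $e\mapsto\Res_{x_i}(a_ie)$.
\end{proposition}

The proof can be found in Appendix \ref{app}. By \eqref{eq_formula}, the splitting $s_{x_1,x_2}$ itself corresponds to the lift with $G_q(x_1,x_2)=0$.

\begin{corollary}\label{criterion}
Let $s$ be a symmetric splitting over $X^\circ$, with lift $q\mapsto G_q$. Let $(x_1,x_2)$ be a good pair near a point of $X$ whose curve has exactly one node.
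\begin{enumerate}
\item $s$ extends holomorphically near this point if and only if $G_q(x_1,x_2)$ is locally bounded, in holomorphic frames of $M_{x_1}$ and $M_{x_2}$, for all holomorphic $1$-forms $q$.
\item If the node is NS, then $s$ extends and is tangent to the gluing map if and only if the same holds for all logarithmic $1$-forms $q$.
\end{enumerate}
If $s$ extends near all such points, then it extends to $X$.
\end{corollary}

\begin{proof}
The splitting $s_{x_1,x_2}$ and the frame $(\delta_1,\delta_2)$ are holomorphic across the boundary. So (1) follows from \eqref{eq_formula} and Riemann's extension theorem. Since $s_{x_1,x_2}$ is tangent to the gluing map, $s$ is tangent to it exactly if the vector field $(s-s_{x_1,x_2})(\delta_1,\delta_2)$ is logarithmic. This gives (2). The curves with several nodes have codimension two.
\end{proof}

\begin{lemma}\label{puncture}
Let $G$ be a kernel and $p$ an NS puncture. Then $G(p,y):=\Res_{x=p}G(x,y)$ lies in $L_p\otimes H^0(C,M)$, and its residue at $y=p$ is $-\frac12\Res_pq_G$.
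\end{lemma}

\begin{proof}
In a coordinate centred at $p$, write $G=h(x,y)/\bigl((x-y)xy\bigr)$ with $h$ holomorphic and symmetric. Then $h(x,x)=x^2q_G(x)$, so $h(0,0)=0$ and $2\partial_yh(0,0)=\Res_pq_G$. The claim follows from $G(p,y)=-h(0,y)/y^2$.
\end{proof}

\section{The spaces of odd dimension two}\label{sec_two}

This section applies Corollary \ref{criterion} to the spaces with $d=2$ and $g\leq1$.

\subsection{Genus zero}

\begin{proposition}\label{genus0}
The stacks $\SM_{0,n,8-2n}$ are split for $0\leq n\leq4$.
\end{proposition}

\begin{proof}
A tail with two Ramond punctures is attached by an NS node. It gives a gluing map $\SM_{0,n+1,r-2}\times\SM_{0,1,2}\to\SM_{0,n,r}$. By Proposition \ref{strata} and Lemma \ref{proj_split}, it suffices to find a symmetric splitting of $\SM_{0,0,8}$.

Let the Ramond punctures be the roots of a polynomial $f(x)$ of degree $8$. The quadratic differentials are $a(x)\dd x^2/f(x)$ with $\deg a\leq4$. The kernels over such a differential are
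\[ \frac{h(x,y)}{x-y}\cdot\frac{\dd x^{3/2}}{\sqrt{f(x)}}\cdot\frac{\dd y^{3/2}}{\sqrt{f(y)}}, \]
where $h$ is symmetric, has degree at most $2$ in each variable, and satisfies $h(x,x)=a(x)$. The map $h\mapsto a$ has a unique $SL_2$-equivariant right inverse. It sends $1,x,x^2,x^3,x^4$ to
\begin{equation}\label{polarisation}
1,\qquad\frac{x+y}2,\qquad\frac{x^2+4xy+y^2}6,\qquad\frac{xy(x+y)}2,\qquad x^2y^2.
\end{equation}
By equivariance it does not depend on the coordinate $x$, and so it defines a lift.

A curve with one node arises when $m\in\{2,3,4\}$ of the roots, written $tw_1,\ldots,tw_m$, bubble off at $x=0$. A frame of the logarithmic $1$-forms is given by
\[ q_i=t^{\max(0,\,m-2-i)}\,x^i\,\dd x^2/f(x),\qquad i=0,\ldots,4. \]
Only $q_{m-2}$ has a nonzero coefficient of $(\dd x/x)^2$ at the node.

Let $m=2$ or $m=3$. Then $M$ has degree $1$ on the normalised main component, and degree $-1$ or $0$, respectively, on the tail. In both cases $H^0(C,M)$ restricts isomorphically to the main component. Two fixed general points $x_1,x_2$ of this component form hence a good pair, and all $G_{q_i}(x_1,x_2)$ are bounded.

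Let $m=4$. The node is NS, so $t=\eps^2$, and $M$ has degree $0$ on both components of the normalisation. A fixed general point $x_1$ and a general point $x_2=tw$ of the tail form a good pair. At $x_2$, the expression $\dd y^{3/2}/\sqrt{f(y)}$ is $t^{-1/2}$ times a holomorphic frame. Therefore $G_q(x_1,x_2)$ is $\eps^{-1}h(x_1,tw)$, up to an invertible factor. By \eqref{polarisation}, $h(x_1,tw)$ is $O(t)$ for $q_0,q_1,q_3,q_4$, and is bounded for $q_2$. The holomorphic $1$-forms are generated by $q_0,q_1,\eps q_2,q_3,q_4$, so the splitting extends by Corollary \ref{criterion}.
\end{proof}

\subsection{Genus one without Ramond punctures}

\begin{proposition}\label{genus1NS}
The stacks $\SM^+_{1,2,0}$ and $\SM^-_{1,2,0}$ are split.
\end{proposition}

\begin{proof}
A curve with one node is either irreducible, or a smooth curve $\C/(\mathbb Z+\tau\mathbb Z)$ with a tail carrying both punctures. Near a curve of the second type, set $p_1=t=\eps^2$ and $p_2=0$. Then $(\tau,\eps)$ are coordinates on $X$. Each of the two components contributes one dimension to $H^0(C,M)$, so $(p_1,y)$ is a good pair for a fixed general point $y$. By \eqref{frame}, the condition to check there is that $\eps\cdot G_q(p_1,y)$ is bounded in the frames defined by $\dd x$, for $q=\dd\tau$ and for $q=\dd t/\eps$.

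\emph{Even spin structures.} On an irreducible curve, smooth or not, $M(-p_1-p_2)\simeq L$ has no sections. Hence $(p_1,p_2)$ is a good pair, and $s_{p_1,p_2}$ is a holomorphic symmetric splitting over all irreducible curves. Its lift satisfies $G_q(p_1,p_2)=0$, so $G_q(p_1,y)$ has no pole at $y=p_2$. Let $S(y,p_1)$ be the unique section of $L\otimes\omega(p_1)$ with residue $1$ at $p_1$. By Lemma \ref{puncture},
\[ G_q(p_1,y)=-\tfrac12\Res_{p_1}(q)\cdot S(y,p_1). \]
The residue at $p_1$ is zero for $\dd\tau$ and constant for $\dd t$, and $S(y,t)$ is bounded as $t\to0$. The condition is hence satisfied.

\emph{Odd spin structures.} On an irreducible curve $L$ is trivial; let $\sigma$ be a nowhere vanishing section. The sections of $M$ vanishing at $p_1$ are the sections of $L\otimes\omega$, which form a line. Hence $(p_1,y)$ is a good pair for general $y$. On a smooth curve, it also follows that evaluation at $p_1$ identifies $\wedge^2F$ with $L_{p_1}\otimes H^0(C,M(-p_1))$. By Lemma \ref{puncture}, there is therefore a unique lift with
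\[ G_q(p_1,y)=-\tfrac12\,q(y)\,\sigma(p_1)/\sigma(y). \]
For a logarithmic form $q$, the value $q(y)$ is bounded. The quotient $\sigma(p_1)/\sigma(y)$ is bounded near the irreducible nodal curves, and is $1$ in the frames defined by $\dd x$. So the splitting extends over both boundary divisors.

In both cases Lemma \ref{proj_split} concludes the proof.
\end{proof}

\subsection{Genus one with Ramond punctures}

\begin{proposition}\label{genus1R}
No component of $\SM_{1,1,2}$ or of $\SM_{1,0,4}$ has a symmetric splitting.
\end{proposition}

\begin{proof}
By (S1), each component of $\SM_{1,0,4}$ contains curves with a tail carrying two Ramond punctures. By Proposition \ref{strata}, it suffices to treat $\SM_{1,1,2}$.

On a smooth curve $C=\C/(\mathbb Z+\tau\mathbb Z)$, the bundle $L$ has degree $1$. Take the zero of its section as the origin. The Ramond punctures are then $u$ and $-u$, where $u$ is not a $2$-torsion point. Write $v$ for the NS puncture $p$. The parameters $(\tau,u,v)$ cover $X^\circ$, which is hence connected. The section of $L$ is $\rho(x)\dd x^{1/2}$, with
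\[ \rho(x)^2=\frac1{\wp(x)-\wp(u)}. \]

Assume that a symmetric splitting exists, with lift $q\mapsto G_q$. Fix $\tau$, and define a meromorphic function $H_q(u,v,y)$ by
\[ G_q(p,y)=H_q(u,v,y)\cdot\rho(v)\dd x^{1/2}\cdot\rho(y)\dd y^{3/2}. \]
It is considered only for $q=\dd\tau$ and $q=\dd v$. These two forms are holomorphic at all boundary points met below. The functions $H_q$ have the following properties.

(a) For general $(u,v)$, the function $H_q$ is elliptic in $y$, with at most simple poles at $y=0$ and $y=v$. By Lemma \ref{puncture}, the residue at $y=v$ is zero for $\dd\tau$. For $\dd v$ it is $-\frac c2(\wp(v)-\wp(u))$, where the nonzero constant $c$ is the residue of $\dd v$ at $p$.

(b) For general $(u,y)$, the function $H_q$ has at most a simple pole at $v=0$, and is holomorphic for $v\neq0,y$, all modulo periods. Only $v=\pm u$ needs an argument. There $p$ and a Ramond puncture bubble off, the node is Ramond, and $M$ has degree $0$ on the tail. A section of $M$ vanishing at $p$ vanishes on the tail, and so is a multiple of $\rho(x)\dd x^{3/2}$. Hence $(p,y)$ is a good pair. By \eqref{frame}, $\rho(v)\dd x^{1/2}$ is a holomorphic frame of $L_p$. So $H_q$ is bounded by Corollary \ref{criterion}.

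(c) Let $\varpi$ be a $2$-torsion point. Set $u=\varpi+t$ and $v=\varpi+tw$, with fixed $w\neq0,\pm1$, and fix a general $y$. Then, as $t\to0$,
\[ H_q=O(t^{1/2})\quad\text{if }\varpi\neq0,\qquad\qquad H_q=O(t^{-5/2})\quad\text{if }\varpi=0. \]
Indeed, all three punctures bubble off, and the node is NS. Each component contributes one dimension to $H^0(C,M)$, and $M$ has degree $0$ on the tail. So $(p,y)$ is a good pair. By Corollary \ref{criterion} and \eqref{frame}, $t^{1/2}\rho(v)\rho(y)H_q$ is bounded. If $\varpi\neq0$, then $\rho(v)$ has exact order $t^{-1}$ and $\rho(y)$ has a nonzero limit. If $\varpi=0$, then both have exact order $t$.

\medskip

First consider $H_{\dd\tau}$. An elliptic function with at most one simple pole is constant. By (a) and then (b), $H_{\dd\tau}$ is hence independent of $y$ and of $v$. It is an elliptic function of $u$, holomorphic outside the $2$-torsion points. By (c) it has three zeros, and at most a double pole. Therefore $H_{\dd\tau}=0$.

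Translating $v$ by a period changes $\dd v$ by a multiple of $\dd\tau$. Since $H_{\dd\tau}=0$, the function $H_{\dd v}$ is elliptic in $v$. Set
\[ \Theta(u,v,y):=\frac{(\wp(v)-\wp(u))\,\wp'(y)+(\wp(y)-\wp(u))\,\wp'(v)}{\wp(y)-\wp(v)}. \]
As a function of $y$, it has only simple poles, at $0$ and at $v$. The residue at $v$ is $2(\wp(v)-\wp(u))$. It also changes sign when $y$ and $v$ are exchanged. By (a) and then (b), $H_{\dd v}+\frac c4\Theta$ is hence independent of $y$ and of $v$. Call this function $\Xi(u)$.

For $u=t$ and $v=tw$, the expansion $\wp(x)=x^{-2}+O(x^2)$ gives $\Theta=-2w^{-1}t^{-3}+O(t^{-1})$, and so
\[ H_{\dd v}=\Xi(t)+\frac c{2w}\,t^{-3}+O(t^{-1}). \]
By (c) this is $O(t^{-5/2})$ for every $w\neq0,\pm1$. Subtracting the expressions for two different values of $w$ gives a contradiction.
\end{proof}

\section{The classification of the projected supermoduli spaces}\label{sec_main}

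This section shows that there is no symmetric splitting for $d\geq3$, and collects the results. The first lemma forces a residue to be nonzero, and the second one forces it to vanish.

\begin{lemma}\label{fourpoint}
No symmetric splitting of $\SM_{0,4,0}$ is tangent to all three gluing maps.
\end{lemma}

\begin{proof}
Let the punctures be $0,t,1,\infty$, and set $f(x)=x(x-t)(x-1)$ and $q=\dd x^2/f(x)$. A lift is given by
\[ G_q=\frac{h(x,y)\,\dd x^{3/2}\,\dd y^{3/2}}{(x-y)f(x)f(y)}, \]
where $h$ is symmetric, has degree at most $2$ in each variable, and satisfies $h(x,x)=f(x)$. Hence
\[ h(x,y)=\tfrac12xy(x+y)-(1+t)xy+\tfrac t2(x+y)+b(t)(x-y)^2 \]
for a holomorphic function $b$ on $\C\setminus\{0,1\}$. Assume that the splitting is tangent to the three gluing maps.

Near $t=0$ the form $q$ is logarithmic. A fixed general point $x_1$ and a general point $x_2=tw$ of the tail form a good pair. At $x_2$, the expression $\dd y^{3/2}/f(y)$ is $t^{-1/2}$ times a holomorphic frame. By Corollary \ref{criterion}, $h(x_1,x_2)=O(t^{1/2})$. Since $h(x_1,x_2)=b(t)(x_1-x_2)^2+O(t)$, it follows that $b(t)\to0$ as $t\to0$.

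Near $t=1$ take $x_2=1+(t-1)w$. Then
\[ h(x_1,x_2)=b(t)(x_1-x_2)^2+\tfrac12(x_1-1)^2+O(t-1), \]
and the same argument shows that $b(t)\to-\frac12$ as $t\to1$.

The substitution $x=tx'$, $y=ty'$ turns $tq$ and $tG_q$ into expressions of the same form, with $1/t$ in place of $t$ and $b(t)/t$ in place of $b(t)$. So $b(t)/t\to0$ as $t\to\infty$. The function $b$ is therefore entire and of sublinear growth, hence constant. This contradicts $b(0)\neq b(1)$.
\end{proof}

\begin{lemma}\label{nohom}
Assume that $2g-2+m+r/2\geq1$, and let $p$ be the last NS puncture on $\SM_{g,m+1,r}$. Then every morphism of vector bundles $L_p\to F$, over any component of the reduced stack, is zero.
\end{lemma}

\begin{proof}
Fix a smooth curve $(C,P,R,L)$ of type $(g,m,r)$, with its sheaves $A$ and $M$, and let $p$ move in $C\setminus(P\cup R)$. These families fill the locus of smooth curves, so it suffices to prove the vanishing on each of them. The fibre of $F$ is $H^0(C,M(p))$. A morphism $L_p\to F$ is hence a section $e(x,p)$ of $M\boxtimes L^{-1}$ over $C\times(C\setminus(P\cup R))$, with at most a simple pole on the diagonal.

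By hypothesis $H^0(C,M)\neq0$. Fix a point $x\notin P\cup R$ at which some section of $M$ does not vanish. Let $p$ approach a puncture, let $z$ be a coordinate centred at that puncture, and set $t=z(p)$. The two points bubble off, and $t^{-1/2}\dd z^{1/2}$ is a holomorphic frame of $L_p$ by \eqref{frame}. The evaluation $F\to M_x$ is holomorphic at the limit curve. So $e(x,p)$ is bounded on this frame.

At a Ramond puncture, $z^{-1/2}\dd z^{1/2}$ is a frame of $L$ on $C$, and so $e(x,\cdot)$ is regular there. At an NS puncture, $\dd z^{1/2}$ is a frame of $L$ on $C$. The coefficient of $e(x,\cdot)$ is then single-valued and $O(t^{1/2})$, so it vanishes at the puncture. Therefore $e(x,\cdot)$ lies in $M_x\otimes H^0(C,A(x))$.

The space $H^0(C,A(x))$ is dual to $H^1(C,M(-x))$. This is zero, because $H^1(C,M)=0$ and $x$ is not a base point of $M$. Hence $e(x,\cdot)=0$ for general $x$, and $e=0$.
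\end{proof}

\begin{proposition}\label{three}
If $d\geq3$, then no component of $\SM_{g,n,r}$ has a symmetric splitting.
\end{proposition}

\begin{proof}
First assume that $n\geq3$, and let $s$ be a symmetric splitting of a component. For $1\leq i<j\leq3$, consider the gluing map with source
\[ \Z_{ij}=\SM_{g,n-1,r}\times\SM_{0,3,0} \]
that puts $p_i$ and $p_j$ on a tail. Only the components of $\Z_{ij}$ that map to the given component are considered. Let $F'$ and $F''$ be the odd cotangent bundles of the two factors, and let $L'$ and $L''$ be the fibres of their spin structures at the node. The bundle $F''$ has rank one. By (S3), the residue of $s$ along $\Z_{ij}$ is a section of
\[ \bigl(\wedge^2F'\otimes L'^{-1}\otimes L''^{-1}\bigr)\ \oplus\ \bigl(\Hom(L',F')\otimes F''\otimes L''^{-1}\bigr). \]
The automorphism $-1$ of the spin structure of the tail acts by $-1$ on the first summand, which has hence no nonzero sections. In the second summand, $F''\otimes L''^{-1}$ is a constant line. Lemma \ref{nohom} applies with $m=n-2$, since $d-2\geq1$. So the second summand has no nonzero sections either, and $s$ is tangent to the three maps $\Z_{ij}$.

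By (S1), the given component contains curves with a tail carrying exactly $p_1,p_2,p_3$, and the node of this tail is NS. Apply Proposition \ref{strata} to the corresponding gluing map, with source $\SM_{g,n-2,r}\times\SM_{0,4,0}$. It gives a symmetric splitting of $\SM_{0,4,0}$. At each of the three boundary points of $\SM_{0,4,0}$, the second node separates two of the punctures $p_1,p_2,p_3$ from all the others. It is hence the node created by one of the $\Z_{ij}$. By Proposition \ref{strata}, the splitting of $\SM_{0,4,0}$ is tangent to all three gluing maps. This contradicts Lemma \ref{fourpoint}.

Now let $n\leq2$. Since $d\geq3$, either $r\geq2$, or $r=0$ and $g\geq2$. In the first case, each component receives a gluing map from a component of $\SM_{g,n+1,r-2}\times\SM_{0,1,2}$. In the second case, $\SM^\pm_{g,n,0}$ receives a gluing map from $\SM^\pm_{g-1,n+2,0}$, since gluing an NS node preserves $h^0(L)$. Both steps keep $d$ and increase $n$. By Proposition \ref{strata}, finitely many of them reduce the claim to the case $n\geq3$.
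\end{proof}

A superstack of odd dimension at most one is always split. The triples with $d=2$ are the five triples of Proposition \ref{genus0}, together with $(1,2,0)$, $(1,1,2)$, $(1,0,4)$ and $(2,0,0)$. Lemma \ref{proj_split} and Propositions \ref{genus0}, \ref{genus1NS}, \ref{genus1R} and \ref{three} therefore prove the following theorem.

\begin{theorem}\label{main}
Let $(g,n,r)\neq(2,0,0)$, and set $d=2g-2+n+r/2$. For each connected component of $\SM_{g,n,r}$, the following are equivalent.\begin{enumerate}
\item It is split.
\item It is projected.
\item It has a symmetric splitting, that is, its first obstruction class vanishes.
\item $d\leq2$, and $(g,n,r)$ is neither $(1,1,2)$ nor $(1,0,4)$.
\end{enumerate}
\end{theorem}

Corr\^ea and Noja \cite{CN} prove that $\SM^-_{2,0,0}$ is split and that $\SM^+_{2,0,0}$ is not projected. Together with Theorem \ref{main}, this gives the table in the introduction.

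\begin{remark}
Symmetric splittings extend in codimension two. In the non-projected cases there is hence already no projection over the locus of curves with at most one node. Since the stacks are proper, the GAGA principle applies to the first obstruction class, and the classification is the same in the algebraic category.
\end{remark}

\appendix

\section{On the cocycle formula}\label{app}

This appendix proves Proposition \ref{formula}. The argument adapts the description of the first obstruction class in \cite{DW2} to curves with punctures.

Fix a point of a chart of $X^\circ$, with curve $(C,P,R,L)$, and set $T:=T_C(-P-R)$. The fibre of $\D(\SM_{g,n,r})$ over this point is the set of isomorphism classes of deformations of the supercurve over $\C^{0|2}$. By (S2), this is the first cohomology set of the sheaf of nilpotent groups
\[ \exp(\eta_1A\oplus\eta_2A\oplus\eta_1\eta_2T). \]
In the Dolbeault description, it is the set of triples $(\chi_1,\chi_2,\mu)$ of smooth $(0,1)$-forms with values in $A$, $A$ and $T$, modulo gauge transformations. There is no integrability condition, since $C$ is a curve.

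The gauge group is generated by $\exp(\eta_1a)$, $\exp(\eta_2a)$ and $\exp(\eta_1\eta_2\xi)$, for smooth sections $a$ of $A$ and $\xi$ of $T$. These send $(\chi_1,\chi_2,\mu)$ to
\begin{equation}\label{gauge}
(\chi_1+\bar\partial a,\ \chi_2,\ \mu+\alpha a\chi_2),\qquad(\chi_1,\ \chi_2+\bar\partial a,\ \mu-\alpha a\chi_1),\qquad(\chi_1,\ \chi_2,\ \mu+\bar\partial\xi),
\end{equation}
respectively. Here $\alpha\neq0$ is a constant fixed by the bracket in (S2). The side projections are the classes of $\chi_1$ and $\chi_2$ in $H^1(C,A)$, and the core $H^1(C,T)$ acts by addition on $\mu$. The group $GL_2$ acts linearly on $(\chi_1,\chi_2)$ and by the determinant on $\mu$.

For a kernel $G$, set
\[ I_G(\chi_1,\chi_2):=\int_{C\times C}G(x,y)\,\chi_1(x)\,\chi_2(y). \]
Since $M\otimes A=\omega$, the integrand is a $(1,1)$-form in each variable. Its only singularity is the integrable one on the diagonal. The form $I_G$ is skew-symmetric, and the Cauchy--Pompeiu formula gives
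\[ I_G(\bar\partial a,\chi)=\beta\int_Cq_G\,a\chi \]
with a fixed constant $\beta=\pm2\pi i$. Hence
\[ \Phi_G(\chi_1,\chi_2,\mu):=I_G(\chi_1,\chi_2)-\frac\beta\alpha\int_Cq_G\,\mu \]
is invariant under the three transformations \eqref{gauge}. It defines a function on the fibre of the double vector bundle. This function is linear in $G$, and has the following properties.
\begin{enumerate}
\item An element of $GL_2$ multiplies $\Phi_G$ by its determinant.
\item Adding a core element $\zeta$ changes $\Phi_G$ by $-\frac\beta\alpha\langle q_G,\zeta\rangle$, where the Serre pairing is normalised as the integral.
\item For $G\in\wedge^2F$, the function $\Phi_G$ is the value of $G$ on the two side components, up to a fixed nonzero constant.
\item For a good pair, $\Phi_G(s_{x_1,x_2}(\delta_1,\delta_2))=\pm(2\pi i)^2G(x_1,x_2)$, with a fixed sign.
\end{enumerate}
The first three are clear from the definition. For (4), choose functions $\psi_1,\psi_2$ supported in disjoint discs, with $\psi_i=1$ near $x_i$. The regluing by $\exp(\eta_ia_i)$ is smoothly trivialised by $\exp(\eta_i\psi_ia_i)$. Since the supports are disjoint and $\eta_i^2=0$, no term in $\eta_1\eta_2$ appears. Up to a common sign of its first two entries, $s_{x_1,x_2}(\delta_1,\delta_2)$ is thus represented by $(a_1\bar\partial\psi_1,a_2\bar\partial\psi_2,0)$. As $G$ is holomorphic on the product of the two discs, (4) follows from Cauchy's formula.

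Now let $s$ be a symmetric splitting, and let $(v_1,v_2)$ be a basis of the fibre of $E$. The space $\wedge^2F$ is a line. By (3), each $q$ has a unique kernel $G_q$ over it with
\[ \Phi_{G_q}(s(v_1,v_2))=0. \]
By (1) and the equivariance of $s$, this kernel does not depend on the basis. Taking the basis $(\delta_1,\delta_2)$ of a good pair, (2) and (4) give
\[ 0=\pm(2\pi i)^2G_q(x_1,x_2)-\frac\beta\alpha\bigl\langle q,(s-s_{x_1,x_2})(\delta_1,\delta_2)\bigr\rangle, \]
which is \eqref{eq_formula}.

Finally, for a good pair the evaluation $\wedge^2F\to M_{x_1}\otimes M_{x_2}$ is an isomorphism. A lift is hence locally the same as the arbitrary holomorphic linear form $q\mapsto G_q(x_1,x_2)$. A symmetric splitting is locally the same as the arbitrary holomorphic vector field $(s-s_{x_1,x_2})(\delta_1,\delta_2)$. By \eqref{eq_formula}, the correspondence is bijective, and Proposition \ref{formula} is proved.

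\end{document}
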